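\documentclass[reqno,a4paper,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{exam}[defn]{Example}
\newtheorem{question}{Question}
\theoremstyle{plain}
\newtheorem{thrm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\Sal}{\operatorname{Sal}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\gen}{\operatorname{gen}}

\title[The minimal genus problem for RAAGs is undecidable]{The minimal genus problem for right angled Artin groups is undecidable}
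\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a two-dimensional right angled Artin group (RAAG) for which no algorithm computes the minimal genus of a second homology class. More precisely, we determine the functions that arise by restricting the minimal genus of a RAAG to an affine lattice of classes: up to an additive constant, they are exactly the bounded upper semicomputable functions. Each of them occurs as the difference between the minimal genus and the cap product bound, a difference that Boyd, Kastenholz and Mutanguha conjectured to be zero. Undecidability is already present in genus ten, and it persists if a class may be replaced by a multiple. As an application, we obtain a closed smooth $4$-manifold whose genus function is not computable.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the problem of computing the minimal genus of a second homology class of a right angled Artin group. Homology is integral unless other coefficients are shown. A map $f\colon\Sigma\to X$ from a closed oriented surface \emph{represents} $\al\in H_2(X)$ if $f_*[\Sigma]=\al$. The \emph{minimal genus} $\gen(\al)$ is the least genus of such a surface, where genus is added over components. For a class in the homology of a group, $X$ is a classifying space.

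The \emph{right angled Artin group}, or RAAG, of a finite simple graph $\G$ is the group $A_\G$ generated by the vertices of $\G$, subject to the relations that adjacent vertices commute. Its second homology is free abelian on the edges. A class $\al\in H_2(A_\G)$ is therefore a finite list of integers, which can be arranged in a skew-symmetric \emph{connection matrix} $M_\al$.

Boyd, Kastenholz and Mutanguha \cite{BKM} began the study of the minimal genus in this setting, starting from the inequality
\[
\gen(\al)\ \geq\ \tfrac12\rk(M_\al).
\]
The right-hand side is called the \emph{cap bound}. They proved that equality holds when $\G$ is complete, complete bipartite or a tree, and, for any $\G$, when the cap bound is one. They conjectured that it always holds. This would solve the minimal genus problem for RAAGs by linear algebra. Behind the conjecture lie two more basic questions.

\begin{question}\label{q1}
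Given a RAAG, is there an algorithm that computes the minimal genus of its second homology classes?
\end{question}
\begin{question}\label{q2}
How can the minimal genus, and its distance from the cap bound, vary as a function of the class?
\end{question}

\subsection{Results}
Call a bounded function $\varphi\colon\Z^s\to\N$ \emph{upper semicomputable} if each set $\{m\mid\varphi(m)\le i\}$ is recursively enumerable. It is easy to see that the minimal genus of a RAAG is bounded and upper semicomputable. Our answer to Question~\ref{q2} is that, along affine lattices and up to a constant, it obeys no other law.

\begin{thmA}
For $s\geq1$ and a function $\varphi\colon\Z^s\to\N$, the following are equivalent.
\begin{enumerate}
\item The function $\varphi$ is bounded and upper semicomputable.
\item There are a graph $\G$, an integer $g$ and an affine map $\Z^s\to H_2(A_\G)$, $m\mapsto\al_m$, such that $\gen(\al_m)=g+\varphi(m)$ for all $m$.
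\end{enumerate}
When these hold, one can arrange that $\G$ is bipartite, the affine map is injective, and each $\al_m$ has cap bound $g$ and a minimal genus representative that is a disjoint union of tori.
\end{thmA}

For instance, there is a line of classes on which the cap bound is attained exactly at the primes, and another on which it is attained exactly at the codes of halting Turing machines. So the conjecture is false, and it cannot be repaired by any computable correction term. The answer to Question~\ref{q1} is negative, even for a typical RAAG.

\begin{corB}
There is a bipartite graph $\G_0$ such that $\gen\colon H_2(A_{\G_0})\to\N$ is not computable. The same is true for every graph containing $\G_0$ as an induced subgraph. In particular, the proportion of graphs on $\{1,\dots,n\}$ whose RAAG has computable minimal genus tends to zero as $n\to\infty$.
\end{corB}

By \cite[Theorem D]{BKM}, one can decide whether a class has minimal genus at most one. The next theorem shows that this is no longer possible in genus ten. It also shows that undecidability does not disappear when denominators are allowed.

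\begin{thmC}
Let $s\ge1$ and let $S\subseteq\Z^s$ be recursively enumerable. There are a graph $\G$ and an injective affine map $\Z^s\to H_2(A_\G)$, $m\mapsto\al_m$, such that every $\al_m$ has cap bound $10$, and:
\begin{enumerate}
\item if $m\in S$, then $\gen(\al_m)=10$;
\item if $m\notin S$, then $\gen(d\al_m)>10$ for every integer $d\neq0$.
\end{enumerate}
\end{thmC}

The classical minimal genus problem is about embedded surfaces. The \emph{genus function} of a closed oriented smooth $4$-manifold $X$ assigns to a class in $H_2(X)$ the least genus of a smoothly embedded connected oriented surface representing it. Only a handful of these functions are completely known; see for example \cite{SS}. Corollary~B gives one that no algorithm can evaluate.

\begin{corD}
Let $Y$ be any closed oriented smooth $4$-manifold with fundamental group $A_{\G_0}$. Then the genus function of $Y\#(S^2\times S^2)$ is not computable.
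\end{corD}

The proofs rest on the following mechanism. A representative of $\al$ amounts to a family of multicurves on a surface, one for each generator, in which non-commuting generators have disjoint multicurves. If the genus equals the cap bound, then $\al$ determines the homology classes of these multicurves. It does not determine the classes of their \emph{components}. Using the fact that disjoint simple closed curves span a direct summand of first homology, we force certain multicurves to break into components whose classes involve unknown integers. Disjointness imposes bilinear equations on these unknowns, and such equations suffice to encode Hilbert's tenth problem.

\subsection{Future directions and context}
The closest earlier result is due to Kastenholz and Pedron \cite{KP}. They showed that no algorithm takes a finite $2$-complex and a class, and decides whether the minimal genus is at most a given positive bound. There the complex is part of the input, and the reduction is from the word problem. They also gave an algorithm for CAT$(-1)$ $2$-complexes. In Corollary~B the group is fixed and has solvable word problem. Its classifying space is a finite nonpositively curved square complex, so their positive result does not extend from CAT$(-1)$ to CAT$(0)$. In the same way, the manifold in Corollary~D is fixed, in contrast with results such as \cite{DKLR}, where the manifold is the input.

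Systems of equations in a RAAG are decidable \cite{DM}. Ciobanu and Garreta \cite{CG} proved that, for non-abelian RAAGs, they become undecidable once conditions on the abelianised unknowns are allowed. Their reduction is free to choose the equations, whereas we only have the surface relation (see Remark~\ref{rem-lift}). The algebraic half of our argument is in the spirit of Shitov's reduction of Hilbert's tenth problem to tensor rank over $\Z$ \cite{Shitov}, and of Roman'kov's reduction to the commutator problem in a nilpotent group \cite{Romankov}. Our families of multicurves are a form of the dissection diagrams of Crisp and Wiest \cite{CW}, also used in \cite{CSS}. The passage from Corollary~B to Corollary~D is Norman's trick \cite{Norman}.

We have not tried to optimise the number ten, and our graphs contain many squares. This leaves the following questions.

\begin{question}
What is the least $g$ for which the condition $\gen(\al)\le g$ is undecidable in some RAAG? It lies between $2$ and $10$.
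\end{question}
\begin{question}
Is the minimal genus computable when $\G$ has no induced square?
\end{question}

\subsection{Outline}
Section~\ref{sec-prelim} collects background and translates representatives into multicurves. Section~\ref{sec-cap} gives one necessary and one sufficient condition for the cap bound to be attained. In Section~\ref{sec-triangular} we construct classes for which both conditions are equivalent to the solvability of a system of matrix equations. Section~\ref{sec-answer} shows that these systems are universal, and proves Theorem~A and Corollary~B. Theorem~C is proved in Section~\ref{sec-ten}, and Corollary~D in Section~\ref{sec-four}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Right angled Artin groups}
Throughout, $\G$ is a finite simple graph with vertex set $V$. Two vertices are \emph{non-adjacent} if they are distinct and not joined by an edge. A set of pairwise non-adjacent vertices is \emph{independent}.

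\begin{defn}
The \emph{Salvetti complex} $\Sal_\G$ is the subspace of the torus $(\R/\Z)^V$ consisting of those points whose non-zero coordinates are indexed by pairwise adjacent vertices.
\end{defn}

This is a nonpositively curved cube complex and a classifying space for $A_\G$ \cite{CD}. It has dimension at most two when $\G$ is bipartite. The coordinate maps to $\R/\Z$ give a basis $(v^*)_{v\in V}$ of $H^1(A_\G)$.

\begin{defn}
The \emph{connection matrix} of $\al\in H_2(A_\G)$ has entries $(M_\al)_{v,w}=\langle v^*\cup w^*,\al\rangle$.
\end{defn}

The map $\al\mapsto M_\al$ identifies $H_2(A_\G)$ with the group of skew-symmetric integer $V\times V$ matrices that vanish at all non-adjacent pairs, and $\gen(\al)\geq\frac12\rk(M_\al)$ \cite[Sections 2 and 3]{BKM}.

\subsection{Minimal genus}
Tubing components together changes neither the genus nor the class, so representatives may be taken to be connected. A connected representative of genus $g$ is given by elements $a_1,b_1,\dots,a_g,b_g\in A_\G$ with $\prod_i[a_i,b_i]=1$. Writing bars for images in $H_1(A_\G)=\Z^V$, the class it represents has connection matrix
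\begin{equation}\label{eq-class}
\sum_{i=1}^g\big(\bar a_i\bar b_i^{\,T}-\bar b_i\bar a_i^{\,T}\big).
\end{equation}

\begin{lem}[{\cite[Lemmas 4.1 and 4.5]{BKM}}]\label{lem-torus}
Let $a,b\in\Z^V$, and suppose that $v$ is adjacent to $w$ whenever $a_v\ne0$ and $b_w\neq0$. Then the class with connection matrix $ab^T-ba^T$ is represented by a torus. In particular, so is any class supported on the edges at one vertex.
\begin{proof}
The elements $\prod_v v^{a_v}$ and $\prod_w w^{b_w}$, multiplied in any order, commute. Now apply \eqref{eq-class}. For the last statement, let $a$ be the indicator vector of the vertex and let $b$ be its row of the connection matrix.
\end{proof}
\end{lem}

\begin{lem}\label{lem-basic}
The minimal genus has the following properties.
\begin{enumerate}
\item It is at most $|V|$, and $\{\al\mid\gen(\al)\le g\}$ is recursively enumerable for every $g$.
\item If $\G'$ is an induced subgraph of $\G$, then $H_2(A_{\G'})\to H_2(A_\G)$ preserves the minimal genus.
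\item If $\G=\G_1\sqcup\G_2$ and $\al_i\in H_2(A_{\G_i})$, then $\gen(\al_1+\al_2)=\gen(\al_1)+\gen(\al_2)$.
\end{enumerate}
\begin{proof}
Every class is a sum of $|V|$ classes, each supported on the edges at one vertex, so the bound follows from Lemma~\ref{lem-torus}. To enumerate the classes of genus at most $g$, enumerate the $2g$-tuples of words with $\prod_i[a_i,b_i]=1$ and evaluate \eqref{eq-class}. For (2), note that $A_{\G'}$ is a retract of $A_\G$ and that homomorphisms do not increase the minimal genus. Part (3) is \cite[Proposition 2.16]{BKM}.
\end{proof}
\end{lem}

\subsection{Multicurves}
A \emph{multicurve} in a closed oriented surface $\Sigma$ is a closed oriented $1$-dimensional submanifold. It may be empty, and it may have parallel or inessential components.

\begin{defn}
A \emph{$\G$-system} on $\Sigma$ is a family of multicurves $(c_v)_{v\in V}$ such that $c_v\cap c_w=\emptyset$ whenever $v$ and $w$ are non-adjacent.
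\end{defn}

\begin{lem}\label{lem-system}
A class $\al\in H_2(A_\G)$ is represented by $\Sigma$ if and only if $\Sigma$ carries a $\G$-system whose algebraic intersection numbers are $[c_v]\cdot[c_w]=(M_\al)_{v,w}$.
\begin{proof}
Let $f=(f_v)\colon\Sigma\to\Sal_\G\subseteq(\R/\Z)^V$ represent $\al$. The sets $D_v=f_v^{-1}([\frac14,\frac34])$ are disjoint for non-adjacent vertices. Choose a smooth map within $\frac18$ of $f_v$, and let $c_v$ be the preimage of a regular value within $\frac18$ of $\frac12$. Then $c_v\subseteq D_v$. Suitably oriented, $c_v$ is Poincar\'e dual to $f^*v^*$, so $[c_v]\cdot[c_w]=\langle v^*\cup w^*,f_*[\Sigma]\rangle$.

Conversely, given a $\G$-system, choose tubular neighbourhoods $N_v$ of the $c_v$ that are disjoint for non-adjacent vertices. Let $f_v\colon\Sigma\to\R/\Z$ vanish outside $N_v$ and wind once across each component of $N_v$, so that it is dual to $c_v$. Then $f=(f_v)$ takes values in $\Sal_\G$, and the same formula identifies $f_*[\Sigma]$.
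\end{proof}
\end{lem}

A subgroup of a finitely generated free abelian group is \emph{primitive} if the quotient is torsion-free. The following standard fact is the source of all our lower bounds beyond the cap bound.

\begin{lem}\label{lem-primitive}
The classes of the components of a multicurve $c$ generate a primitive subgroup of $H_1(\Sigma)$.
\begin{proof}
The cokernel of $H_1(c)\to H_1(\Sigma)$ embeds in $H_1(\Sigma,c)\cong H^1(\Sigma\setminus c)$, which is torsion-free.
\end{proof}
\end{lem}

\subsection{Diophantine sets}
We use the theorem of Davis, Putnam, Robinson and Matiyasevich in the following form \cite{Mat}.

\begin{thrm}\label{thm-dprm}
For every recursively enumerable set $S\subseteq\Z^s$ there is a polynomial $D(X,Y)$ with integer coefficients, in variables $X=(X_1,\dots,X_s)$ and a finite tuple $Y$, such that $m\in S$ if and only if $D(m,y)=0$ for some tuple of integers $y$.
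\end{thrm}

\section{Classes attaining the cap bound}\label{sec-cap}
Let $L$ be a free abelian group of rank $g$, with dual $L^*$. Give $H=L\oplus L^*$ the unimodular skew-symmetric form
\[
(x,y)\cdot(x',y')=y'(x)-y(x').
\]
A subscript $\Q$ denotes the tensor product with $\Q$.

\begin{defn}
A \emph{marking} of $\G$ is a family $(x_v)_{v\in V}$ that generates $H$ and satisfies $x_v\cdot x_w=0$ for all non-adjacent $v,w$. Its \emph{class} is the class $\al\in H_2(A_\G)$ with $(M_\al)_{v,w}=x_v\cdot x_w$. This class has cap bound $g$.

For an integer $d\ne0$, a \emph{realisation of degree $d$} consists of a $\G$-system on a connected surface $\Sigma$ of genus $g$ and an identification $H_1(\Sigma;\Q)=H_\Q$, under which $[c_v]=x_v$ for all $v$ and the intersection form is $d$ times the form of $H_\Q$.
\end{defn}

Degrees other than one are needed only in Section~\ref{sec-ten}.

\begin{lem}\label{lem-realise}
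Let $\al$ be the class of a marking and let $d\neq0$. Then $\gen(d\al)=g$ if and only if there is a realisation of degree $d$. In a realisation of degree one, $H_1(\Sigma)=H$.
\begin{proof}
The class $d\al$ has cap bound $g$, so a realisation gives $\gen(d\al)=g$ by Lemma~\ref{lem-system}. Conversely, suppose that $\gen(d\al)=g$. Lemma~\ref{lem-system} gives a $\G$-system on a connected surface of genus $g$ whose intersection matrix is $dM_\al$. This matrix has rank $2g$, so the $[c_v]$ span $H_1(\Sigma;\Q)$. Hence the space of rational relations among the $[c_v]$ is the kernel of $M_\al$, and the same is true of the $x_v$. Thus $[c_v]\mapsto x_v$ defines the required identification.

The lattice $H_1(\Sigma)$ contains the $x_v$, and so contains $H$. If $d=1$, both lattices are unimodular for the same form, so they are equal.
\end{proof}
\end{lem}

We call a marking \emph{bipartite} if $V=U\sqcup W$, where $U$ and $W$ are independent, $x_u\in L$ for $u\in U$, and $x_w\in L^*$ for $w\in W$. The $x_u$ then generate $L$, and the $x_w$ generate $L^*$. The next definition records what homology remembers about the components of a realisation.

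\begin{defn}\label{def-lattice}
A \emph{lattice family} for a bipartite marking consists of subgroups $L_u\subseteq L$ for $u\in U$, and $L_w\subseteq L^*$ for $w\in W$, such that:
\begin{enumerate}[(L1)]
\item $x_v\in L_v$ for every $v\in V$;
\item every sum of some of the $L_u$ is primitive in $L$, and every sum of some of the $L_w$ is primitive in $L^*$;
\item $L_w$ annihilates $L_u$ whenever $u\in U$ and $w\in W$ are non-adjacent.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop-necessary}
Consider a realisation of a bipartite marking, and suppose that
\begin{equation}\label{eq-scale}
H_1(\Sigma)\cap L_\Q=\theta L\qquad\text{and}\qquad H_1(\Sigma)\cap L^*_\Q=\theta'L^*
\end{equation}
for positive rationals $\theta,\theta'$. Let $K_v$ be generated by the classes of the components of $c_v$. Then the groups $L_u=\theta^{-1}K_u$ and $L_w=\theta'^{-1}K_w$ form a lattice family. In particular, if the class of the marking attains the cap bound, then a lattice family exists.
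\begin{proof}
Since $U$ is independent, the union of the $c_u$ is a multicurve. Each of its components is therefore orthogonal to every $x_u$. The $x_u$ span $L_\Q$, which is its own orthogonal complement, so $K_u\subseteq H_1(\Sigma)\cap L_\Q=\theta L$. By Lemma~\ref{lem-primitive}, every sum of some of the $K_u$ is primitive in $H_1(\Sigma)$, and hence in $\theta L$. This gives (L2) for $U$. The vector $x_u=[c_u]$ lies in $L$ and in the rational span of the primitive subgroup $L_u$, so $x_u\in L_u$. The same arguments apply to $W$. Condition (L3) holds because disjoint curves have intersection number zero.

For the last statement, Lemma~\ref{lem-realise} gives a realisation of degree one, and \eqref{eq-scale} holds with $\theta=\theta'=1$.
\end{proof}
\end{prop}

\begin{exam}\label{ex-small}
Let $L$ have basis $z,t$. Mark the three vertices of $U$ by $2z+3t$, $z+2t$ and $t$. Mark the four vertices of $W$ by $2z^*-t^*$, $-3z^*+2t^*$, $t^*$ and $z^*$. The pairings $x_w(x_u)$ are
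\[
\begin{pmatrix}1&0&3&2\\0&1&2&1\\-1&2&1&0\end{pmatrix}.
\]
Let $\G$ be $K_{3,4}$ with the two edges labelled zero removed. In a lattice family, (L1) and (L3) force $L_{2z+3t}=\langle2z+3t\rangle$ and $L_t=\langle t\rangle$. Their sum has index two in $L$, contradicting (L2). So this class has cap bound two and minimal genus at least three.
\end{exam}

We now turn to the sufficient condition.

\begin{defn}
A basis $e_1,\dots,e_g$ of $L$ is \emph{adapted} to a bipartite marking if, for all non-adjacent $u\in U$ and $w\in W$, some subset of the basis spans a subgroup that contains $x_u$ and is annihilated by $x_w$.
\end{defn}

In terms of the dual basis, an adapted basis satisfies
\begin{equation}\label{eq-adapted}
e_k^*(x_u)\,x_w(e_k)=0\qquad\text{for all $k$ and all non-adjacent $u\in U$, $w\in W$.}
\end{equation}

\begin{prop}\label{prop-sufficient}
If a bipartite marking has an adapted basis, then its class is represented by a disjoint union of $g$ tori.
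\begin{proof}
Let $a^k\in\Z^V$ have entries $e_k^*(x_u)$ on $U$ and zero on $W$. Let $b^k\in\Z^V$ have entries $x_w(e_k)$ on $W$ and zero on $U$. Since $x_w(x_u)=\sum_k e_k^*(x_u)x_w(e_k)$, we have
\[
M_\al=\sum_{k=1}^g\big(a^k(b^k)^T-b^k(a^k)^T\big).
\]
By \eqref{eq-adapted}, Lemma~\ref{lem-torus} applies to each summand.
\end{proof}
\end{prop}

\section{Triangular systems}\label{sec-triangular}
In this section we build markings for which the two conditions of Section~\ref{sec-cap} coincide. Let $z_1,\dots,z_n$ be the standard basis of $\Z^n$.

\begin{defn}
A \emph{triangular system} $T$ of size $n$ consists of finite families $C_1,\dots,C_n$ of elements of $(\Z^n)^*$ and finite families $R_1,\dots,R_n$ of elements of $\Z^n$. Their members are called \emph{constraints}. A \emph{solution} is an upper triangular integer matrix $P$ with ones on the diagonal such that
\[
y(p_j)=0\quad\text{for all }y\in C_j,\qquad q_i(r)=0\quad\text{for all }r\in R_i,
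\]
where $p_j$ is the $j$th column of $P$ and $q_i$ is the $i$th row of $P^{-1}$.
\end{defn}

The diagonal entries of $P$ and $P^{-1}$ are equal to one. So a constraint can express any integer linear equation, homogeneous or not, in the entries of a single column of $P$ or of a single row of $P^{-1}$.

Let $L$ have basis $z_1,t_1,\dots,z_n,t_n$, so that $g=2n$. We regard $\Z^n$ as a subgroup of $L$, and extend elements of $(\Z^n)^*$ to $L$ by zero on the $t_j$. We use a second basis $f_1,\dots,f_{2n}$, which together with its dual is given by
\begin{align*}
f_{2j-1}&=2z_j+3t_j, & f_{2j-1}^*&=2z_j^*-t_j^*,\\
f_{2j}&=z_j+2t_j, & f_{2j}^*&=-3z_j^*+2t_j^*.
\end{align*}
Put $E_k=\langle f_1,\dots,f_k\rangle$, with $E_0=0$. Its annihilator is $E_k^\perp=\langle f_l^*\mid l>k\rangle$. Note that $E_{2j}=\langle z_1,t_1,\dots,z_j,t_j\rangle$.

\begin{defn}\label{def-graph}
The marked bipartite graph $\G(T)$ has the following vertices.
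\begin{itemize}
\item The set $U$ has a vertex for each $f_k$, for each $t_j$, and for each member $r$ of each $R_i$.
\item The set $W$ has a vertex for each $f_l^*$, for each $t_i^*$, and for each member $y$ of each $C_j$.
\end{itemize}
Each vertex is marked by the vector that names it. Vertices remain distinct even if their vectors coincide. Every vertex of $U$ is joined to every vertex of $W$, except for the following non-adjacent pairs:
\begin{enumerate}[(N1)]
\item $f_k$ and $f_l^*$, for $k<l$;
\item $t_j$ and $t_i^*$, for $i\neq j$;
\item $t_j$ and $f_l^*$, for $l>2j$; and $f_k$ and $t_i^*$, for $k\le2i-2$;
\item $t_j$ and $y$, for $y\in C_j$; and $r$ and $t_i^*$, for $r\in R_i$.
\end{enumerate}
The pairing vanishes on each of these pairs, so this is a marking. We write $\al(T)$ for its class.
\end{defn}

The graph depends only on $n$ and on the number of constraints in each family. Example~\ref{ex-small} is the case $n=1$, $C_1=\{z_1^*\}$, $R_1=\emptyset$. For $P\in\mathrm{GL}_n(\Z)$, let $\hat P$ be the automorphism of $L$ that acts by $P$ on $\Z^n$ and fixes every $t_j$.

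\begin{prop}\label{prop-forward}
If $P$ is a solution of $T$, then the basis $e_k=\hat Pf_k$ is adapted to the marking of $\G(T)$.
\begin{proof}
For $k\in\{2j-1,2j\}$ we have $e_k-f_k\in\langle z_1,\dots,z_{j-1}\rangle\subseteq E_{2j-2}$. So $e_1,\dots,e_k$ span $E_k$ for every $k$. This deals with the pairs (N1) and (N3), using the subgroups $E_k$, $E_{2j}$ and $E_{2i-2}$ respectively.

The vectors $e_{2j-1},e_{2j}$ span $\Pi_j=\langle p_j,t_j\rangle$. This subgroup contains $t_j$. It is annihilated by $t_i^*$ for $i\ne j$, and by every $y\in C_j$. This deals with (N2) and the first kind of pair in (N4).

Finally, let $r\in R_i$. Since $r=\sum_jq_j(r)p_j$ and $q_i(r)=0$, the vector $r$ lies in $\bigoplus_{j\neq i}\Pi_j$, which is annihilated by $t_i^*$.
\end{proof}
\end{prop}

For the converse, the obstruction seen in Example~\ref{ex-small} will force $L_{t_j}$ to be larger than $\langle t_j\rangle$. The additional vector will be the $j$th column of a solution.

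\begin{lem}\label{lem-plane}
Let $t,f\in\Z^2$ generate a proper subgroup of finite index, and suppose that $\langle t\rangle$ is primitive. If $K\subseteq\Z^2$ is a subgroup containing $t$ such that $K$ and $K+\langle f\rangle$ are both primitive, then $K=\Z^2$.
\begin{proof}
The only primitive subgroups containing $t$ are $\langle t\rangle$ and $\Z^2$. The first is excluded because $\langle t,f\rangle$ is not primitive.
\end{proof}
\end{lem}

\begin{prop}\label{prop-backward}
Suppose that $\G(T)$ has a lattice family. Then for each $j$ there is a unique vector
\[
p_j\in L_{t_j}\cap\big(z_j+\langle z_1,\dots,z_{j-1}\rangle\big),
\]
and the matrix with columns $p_1,\dots,p_n$ is a solution of $T$.
\begin{proof}
The sum $\sum_{l\le k}L_{f_l}$ contains $E_k$ by (L1). It is annihilated by $E_k^\perp$ by (N1) and (L3). Arguing in the same way in $L^*$, we get
\[
E_k=\sum_{l\le k}L_{f_l}\qquad\text{and}\qquad E_k^\perp=\sum_{l>k}L_{f_l^*}.
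\]
By (L2), all the subgroups $L_{t_j}+E_k$ and $L_{t_i^*}+E_k^\perp$ are therefore primitive.

Fix $j$. By (N3) we have $L_{t_j}\subseteq E_{2j}$. Let $K$ be the image of $L_{t_j}$ in $E_{2j}/E_{2j-2}=\langle z_j,t_j\rangle$. Taking $k=2j-2$ and $k=2j-1$ above shows that $K$ and $K+\langle f_{2j-1}\rangle$ are primitive. The vectors $t_j$ and $f_{2j-1}=2z_j+3t_j$ generate a subgroup of index two. By Lemma~\ref{lem-plane}, there is $p_j\in L_{t_j}$ with $p_j\equiv z_j$ modulo $E_{2j-2}$. This congruence gives $t_j^*(p_j)=0$, and (N2) gives $t_i^*(p_j)=0$ for $i\neq j$. Hence $p_j\in z_j+\langle z_1,\dots,z_{j-1}\rangle$.

Now fix $i$. By (N3) we have $L_{t_i^*}\subseteq E_{2i-2}^\perp$. Let $K'$ be its image in $E_{2i-2}^\perp/E_{2i}^\perp=\langle z_i^*,t_i^*\rangle$. Taking $k=2i$ and $k=2i-1$ shows that $K'$ and $K'+\langle f_{2i}^*\rangle$ are primitive. The covectors $t_i^*$ and $f_{2i}^*=-3z_i^*+2t_i^*$ generate a subgroup of index three. Using Lemma~\ref{lem-plane} and (N2) as before, we find
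\[
q_i\in L_{t_i^*}\cap\big(z_i^*+\langle z_{i+1}^*,\dots,z_n^*\rangle\big).
\]

By (N2) and (L3), $q_i(p_j)=0$ for $i\neq j$. The shapes of the two vectors give $q_j(p_j)=1$. So the matrix with rows $q_i$ is the inverse of the matrix $P$ with columns $p_j$. By (N4), $y(p_j)=0$ for $y\in C_j$ and $q_i(r)=0$ for $r\in R_i$. Thus $P$ is a solution.

Any other vector $p\in L_{t_j}\cap(z_j+\langle z_1,\dots,z_{j-1}\rangle)$ also satisfies $q_i(p)=\delta_{ij}$ for all $i$, and so equals $p_j$.
\end{proof}
\end{prop}

Combining these two propositions with Propositions~\ref{prop-necessary} and~\ref{prop-sufficient} gives the main result of the section.

\begin{thrm}\label{thm-triangular}
Let $T$ be a triangular system of size $n$. If $T$ has a solution, then $\gen(\al(T))=2n$, and this genus is realised by a disjoint union of tori. If $T$ has no solution, then $\gen(\al(T))>2n$.
\end{thrm}

\section{An answer to Questions~\ref{q1} and~\ref{q2}}\label{sec-answer}
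We now show that triangular systems can simulate any polynomial equation. Multiplication comes from the identity
\[
\begin{pmatrix}
1&0&a&a&ab\\0&1&0&a&a\\0&0&1&0&b\\0&0&0&1&0\\0&0&0&0&1
\end{pmatrix}^{-1}
=
\begin{pmatrix}
1&0&-a&-a&0\\0&1&0&-a&-a\\0&0&1&0&-b\\0&0&0&1&0\\0&0&0&0&1
\end{pmatrix}.
\]
The point is that matrices of this shape can be singled out by constraints, and that many copies can share their last column.

\begin{lem}\label{lem-multiply}
Let $I$ be a finite set and let $n=4|I|+1$. Label the first $n-1$ indices by symbols $\mu1<\mu2<\mu3<\mu4$ for $\mu\in I$. There is a triangular system of size $n$ whose solutions are parametrised by arbitrary integers $a_\mu,b_\mu$ $(\mu\in I)$, and in which the last column of a solution has the entries
\[
P_{\mu1,n}=a_\mu b_\mu,\qquad P_{\mu2,n}=a_\mu,\qquad P_{\mu3,n}=b_\mu.
\]
\begin{proof}
Write $P=\mathrm{Id}+N$. Use column constraints to require that $N$ vanishes outside the positions
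\[
(\mu1,\mu3),\quad(\mu1,\mu4),\quad(\mu2,\mu4),\quad(\mu1,n),\quad(\mu2,n),\quad(\mu3,n),
\]
and that $N_{\mu1,\mu4}=N_{\mu2,\mu4}$. The only entries of $N^2$ that can be non-zero are then $(N^2)_{\mu1,n}=N_{\mu1,\mu3}N_{\mu3,n}$. Also $N^3=0$, so $Q=P^{-1}=\mathrm{Id}-N+N^2$. Add the row constraints
\[
Q_{\mu1,\mu3}=Q_{\mu1,\mu4},\qquad Q_{\mu2,\mu4}=Q_{\mu2,n},\qquad Q_{\mu1,n}=0.
\]
Together with the column constraints, the first two say that $N_{\mu1,\mu3}$, $N_{\mu1,\mu4}$, $N_{\mu2,\mu4}$ and $N_{\mu2,n}$ have a common value $a_\mu$. With $b_\mu=N_{\mu3,n}$, the third says that $N_{\mu1,n}=a_\mu b_\mu$.
\end{proof}
\end{lem}

\begin{prop}\label{prop-set}
Let $s\geq1$ and let $S\subseteq\Z^s$ be recursively enumerable. There are a bipartite graph $\G$, an integer $g$ and an injective affine map $\Z^s\to H_2(A_\G)$, $m\mapsto\al_m$, such that every $\al_m$ has cap bound $g$ and
\[
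\gen(\al_m)=\begin{cases}g&\text{if }m\in S,\\g+1&\text{if }m\notin S.\end{cases}
\]
In both cases the minimal genus is realised by a disjoint union of tori.
\begin{proof}
Take $D(X,Y)$ from Theorem~\ref{thm-dprm}. Let $I$ be the set of monomials in $X,Y$ whose degree lies between $1$ and $\max(1,\deg D)$, and write $D=D_0+\sum_{\mu\in I}D_\mu\mu$. For each $\mu\in I$ of degree at least two, choose a factorisation $\mu=\mu'\mu''$ with $\mu',\mu''\in I$. Let $T_m$ be the system of Lemma~\ref{lem-multiply} with the following further constraints on the last column:
\begin{enumerate}[(i)]
\item $P_{\mu3,n}=1$, for each $\mu$ of degree one;
\item $P_{\mu2,n}=P_{\mu'1,n}$ and $P_{\mu3,n}=P_{\mu''1,n}$, for each $\mu$ of degree at least two;
\item $P_{\mu2,n}=m_i$, for $\mu=X_i$ and $1\le i\le s$;
\item $D_0+\sum_{\mu\in I}D_\mu P_{\mu1,n}=0$.
\end{enumerate}
By induction on the degree, (i)--(iii) say exactly that there is a tuple of integers $y$ with $P_{\mu1,n}=\mu(m,y)$ for all $\mu$, the entries $P_{\mu2,n}$ and $P_{\mu3,n}$ being the values of the two factors. Every tuple $y$ occurs. Constraint (iv) then says that $D(m,y)=0$. So $T_m$ has a solution if and only if $m\in S$, while the system $T_m'$ obtained by deleting (iv) always has a solution.

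Put $g=2n$, $\G=\G(T_m)$ and $\al_m=\al(T_m)$. The graph does not depend on $m$. The marking depends on $m$ only at the vertices $w_1,\dots,w_s\in W$ that come from (iii), where $w_i$ is marked by $z_{\mu2}^*-m_iz_n^*$ with $\mu=X_i$. Hence $\al_m=\al_0+\sum_im_i\beta_i$, where $\beta_i$ is supported on the edges at $w_i$. These supports are disjoint. Each $\beta_i$ is non-zero because $z_n^*(f_{2n})=1$. So $m\mapsto\al_m$ is affine and injective.

By Theorem~\ref{thm-triangular}, $\al_m$ is represented by $g$ tori if $m\in S$, and $\gen(\al_m)>g$ if $m\notin S$. Finally, $\G(T_m')$ is obtained from $\G$ by deleting one vertex, and $\al_m$ differs from the image of $\al(T_m')$ by a class supported on the edges at that vertex. By Theorem~\ref{thm-triangular} and Lemma~\ref{lem-torus}, every $\al_m$ is represented by $g+1$ tori.
\end{proof}
\end{prop}

We can now prove the first two results of the introduction.

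\begin{thmA}
For $s\geq1$ and a function $\varphi\colon\Z^s\to\N$, the following are equivalent.
\begin{enumerate}
\item The function $\varphi$ is bounded and upper semicomputable.
\item There are a graph $\G$, an integer $g$ and an affine map $\Z^s\to H_2(A_\G)$, $m\mapsto\al_m$, such that $\gen(\al_m)=g+\varphi(m)$ for all $m$.
\end{enumerate}
When these hold, one can arrange that $\G$ is bipartite, the affine map is injective, and each $\al_m$ has cap bound $g$ and a minimal genus representative that is a disjoint union of tori.
\begin{proof}
That (2) implies (1) is Lemma~\ref{lem-basic}(1). Assume (1), and let $B\geq1$ be an integer upper bound for $\varphi$. The sets $S_i=\{m\mid\varphi(m)<i\}$, for $1\le i\le B$, are recursively enumerable, and $\varphi(m)$ is the number of $i$ with $m\notin S_i$. Apply Proposition~\ref{prop-set} to each $S_i$. Let $\G$ be the disjoint union of the resulting graphs, let $\al_m$ be the sum of the classes, and let $g$ be the sum of the cap bounds. The matrix $M_{\al_m}$ is block diagonal, so $\al_m$ has cap bound $g$. By Lemma~\ref{lem-basic}(3), $\gen(\al_m)=g+\varphi(m)$, and the union of the tori from Proposition~\ref{prop-set} has this genus.
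\end{proof}
\end{thmA}

\begin{corB}
There is a bipartite graph $\G_0$ such that $\gen\colon H_2(A_{\G_0})\to\N$ is not computable. The same is true for every graph containing $\G_0$ as an induced subgraph. In particular, the proportion of graphs on $\{1,\dots,n\}$ whose RAAG has computable minimal genus tends to zero as $n\to\infty$.
\begin{proof}
Apply Proposition~\ref{prop-set} to a subset of $\Z$ that is recursively enumerable but not recursive. The second statement follows from Lemma~\ref{lem-basic}(2). If $\G_0$ has $k$ vertices, choose $\lfloor n/k\rfloor$ disjoint $k$-element subsets of $\{1,\dots,n\}$. In a uniformly random graph they induce copies of $\G_0$ independently, each with the same positive probability. This gives the last statement.
\end{proof}
\end{corB}

\section{Classes with cap bound ten}\label{sec-ten}
In Section~\ref{sec-answer} the genus grew with the size of the polynomial. We now draw arbitrarily many triangular systems of size five on one surface, and let them communicate through shared vertices. The resulting graphs are no longer bipartite. Throughout this section $n=5$ and $g=10$.

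\subsection{Networks}
\begin{defn}
A \emph{network} has finitely many \emph{pair variables} $a=(a_1,a_2)$, finitely many \emph{single variables} $b$, and a non-empty finite family of \emph{links}. A link $\kappa$ involves one variable of each kind, and is an equation
\begin{equation}\label{eq-link}
\ell_0(b)+\ell_1(b)\,a_1+\ell_2(b)\,a_2=0,\qquad \ell_i(b)=\lambda_i+\rho_ib,
\end{equation}
with $\lambda_i,\rho_i\in\Z$. A \emph{solution} is an assignment of integer values to the variables that satisfies every link.
\end{defn}

\begin{lem}\label{lem-network}
For every recursively enumerable $S\subseteq\Z^s$ there are networks $\mathcal N_m$, for $m\in\Z^s$, such that $\mathcal N_m$ has a solution if and only if $m\in S$. They depend on $m$ only through $s$ links, the $i$th of which has the form $b-m_i=0$.
\begin{proof}
Introduce variables for the coefficients of $D$ and for the intermediate steps in its evaluation. This turns $D(m,Y)=0$ into a finite system of equations of the forms $b=\text{constant}$, $b+b'=b''$ and $bb'=b''$, together with one equation $b=m_i$ for each $i$. Take the unknowns as single variables, and add a new pair variable $a$ for each equation. An equation $b=\text{constant}$ or $b=m_i$ is already a link, with $\ell_1=\ell_2=0$. Replace $b+b'=b''$ by the three links
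\[
a_1-b=0,\qquad a_2-b'=0,\qquad a_1+a_2-b''=0,
\]
and replace $bb'=b''$ by the three links
\[
a_1-b=0,\qquad a_2-b''=0,\qquad b'a_1-a_2=0.\qedhere
\]
\end{proof}
\end{lem}

To the link \eqref{eq-link} we associate the triangular system $T_\kappa$ of size five with
\begin{gather*}
C_4=\{z_1^*\},\qquad C_5=\{z_2^*,z_3^*,z_4^*\},\\
R_1=\{z_4-\lambda_0z_1+\rho_0z_5,\ \ z_2-\lambda_1z_1+\rho_1z_5,\ \ z_3-\lambda_2z_1+\rho_2z_5\},
\end{gather*}
and no other constraints. The column constraints say that
\begin{equation}\label{eq-ports}
p_4=z_4+a_1z_2+a_2z_3\qquad\text{and}\qquad p_5=z_5+bz_1
\end{equation}
for some integers $a_1,a_2,b$.

\begin{lem}\label{lem-link}
If $P$ is a solution of $T_\kappa$, then the integers in \eqref{eq-ports} satisfy \eqref{eq-link}. Conversely, if $a_1,a_2,b$ satisfy \eqref{eq-link}, then $P_aP_bP_\kappa$ is a solution, where
\begin{align*}
P_a&\colon z_4\mapsto z_4+a_1z_2+a_2z_3,\\
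P_b&\colon z_5\mapsto z_5+bz_1,\\
P_\kappa&\colon z_2\mapsto z_2-\ell_1(b)z_1,\quad z_3\mapsto z_3-\ell_2(b)z_1,
\end{align*}
and each of these maps fixes the remaining basis vectors.
\begin{proof}
In a solution, $q_1(z_1)=1$ and $q_1(p_5)=0$, so $q_1(z_5)=-b$. The row constraints then give
\[
q_1=\big(1,\ \ell_1(b),\ \ell_2(b),\ \ell_0(b),\ -b\big),
\]
and $q_1(p_4)=0$ is equation \eqref{eq-link}. Conversely, the columns of $P_aP_bP_\kappa$ are $z_1$, $z_2-\ell_1(b)z_1$, $z_3-\ell_2(b)z_1$ and the two vectors in \eqref{eq-ports}. If \eqref{eq-link} holds, the displayed row takes the values $1,0,0,0,0$ on them. It is therefore the first row of the inverse, and it satisfies the row constraints.
\end{proof}
\end{lem}

\subsection{The graph of a network}
To control multiples of a class we need an auxiliary marked graph $\Delta$. Take twenty disjoint sets of vertices, called \emph{frames}. Ten of them are marked by
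\[
\{f_1,\dots,f_{10}\}\qquad\text{and}\qquad\{f_1,\,f_i,\,f_1+f_i\}\quad(2\le i\le10),
\]
and the other ten are marked in the same way using the $f_k^*$. For each vertex $v$ of a frame, add nineteen \emph{guards}, marked by a basis of the orthogonal complement of $x_v$ in $H$. Two vertices of $\Delta$ are non-adjacent if they lie in the same frame, or if one is a guard of the other. All other pairs are adjacent.

\begin{defn}
Let $\mathcal N$ be a network. Take $\Delta$ and one copy of $\G(T_\kappa)$ for each link $\kappa$; we call these the \emph{pieces}. Identify the vertices $t_4$ of all links that have the same pair variable. Identify the vertices $t_5$ of all links that have the same single variable. Declare two of the resulting vertices to be non-adjacent if they are non-adjacent in some piece, and join all other pairs. This gives a graph $\G(\mathcal N)$ with a marking in $H$, whose class we denote by $\al(\mathcal N)$.
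\end{defn}

Thus a realisation for $\G(\mathcal N)$ is the same as a realisation for each piece, all using the same surface and identification, and agreeing on shared vertices.

\begin{prop}\label{prop-network-forward}
If $\mathcal N$ has a solution, then $\gen(\al(\mathcal N))=10$.
\begin{proof}
We construct a realisation of degree one. Form $\Sigma$ from a sphere with five holes by attaching surfaces $\Sigma_1,\dots,\Sigma_5$, each of genus two with one boundary component. Choose simple closed curves $\gamma_k,\delta_k$, for $1\le k\le10$, such that $\gamma_k$ and $\delta_k$ cross once positively, all other pairs are disjoint, and the curves with $k\in\{2j-1,2j\}$ lie in $\Sigma_j$. Identify $H_1(\Sigma)$ with $H$ by $[\gamma_k]=f_k$ and $[\delta_k]=f_k^*$. Then $H_1(\Sigma_j)=\langle z_j,t_j,z_j^*,t_j^*\rangle$.

Consider first the piece $\Delta$. Realise its frames by the curves $\gamma_k$ or $\delta_k$, and by band sums of two of them pushed off the summands. These are non-separating simple closed curves. Every class orthogonal to such a curve is represented by a multicurve disjoint from it, so the guards can be realised too.

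Next, by joining the $\Sigma_j$ with bands in the holed sphere, choose subsurfaces $\Sigma_{234}$, $\Sigma_{15}$ and $\Sigma_{123}$ with one boundary component each. Each contains the $\Sigma_j$ indicated by its subscript and misses the others, and we arrange that $\Sigma_{234}\cap\Sigma_{15}=\emptyset$. For $P\in\mathrm{GL}_5(\Z)$, let $\tilde P$ be the isometry of $H$ that acts by $\hat P$ on $L$ and by the inverse transpose on $L^*$.

Fix a solution of $\mathcal N$, and take the matrices of Lemma~\ref{lem-link}. The isometry $\tilde P_a$ preserves $H_1(\Sigma_{234})$ and is the identity on its orthogonal complement. The mapping class group of a surface with at most one boundary component surjects onto the symplectic group of its first homology \cite[Chapter~6]{FM}. So $\tilde P_a$ is induced by a diffeomorphism $h_a$ supported in $\Sigma_{234}$. Similarly, $\tilde P_b$ is induced by some $h_b$ supported in $\Sigma_{15}$, and $\tilde P_\kappa$ by some $h_\kappa$ supported in $\Sigma_{123}$. We make one such choice for each variable and one for each link.

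Every $x\in L$ is represented by a \emph{standard} multicurve, consisting of $|f_k^*(x)|$ suitably oriented parallel copies of $\gamma_k$ close to $\gamma_k$, for each $k$. Elements of $L^*$ have standard multicurves built from the $\delta_k$ in the same way. Fix standard multicurves $\tau_4\subset\Sigma_4$ for $t_4$ and $\tau_5\subset\Sigma_5$ for $t_5$.

Let $\kappa$ be a link with variables $a,b$. Put $P=P_aP_bP_\kappa$ and $h=h_ah_bh_\kappa$, so that $h$ induces $\tilde P$. For each vertex $v$ of $\G(T_\kappa)$ choose a standard multicurve $c_v'$ for $\tilde P^{-1}x_v$, using disjoint parallel copies for distinct vertices. Since $\tilde P$ fixes $t_4$ and $t_5$, we can take $c'_{t_4}=\tau_4$ and $c'_{t_5}=\tau_5$. Set $c_v=h(c_v')$, so that $[c_v]=x_v$.

Write $e_k=\hat Pf_k$. The multicurve $c_u'$ has $|e_k^*(x_u)|$ copies of $\gamma_k$, and $c_w'$ has $|x_w(e_k)|$ copies of $\delta_k$. By Proposition~\ref{prop-forward} and \eqref{eq-adapted}, they are disjoint when $u$ and $w$ are non-adjacent. Two multicurves on the same side of the bipartition are disjoint by construction. So we have realised the piece $\G(T_\kappa)$.

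It remains to check the shared vertices. Both $h_\kappa$ and $h_b$ are the identity on $\Sigma_4$, so $c_{t_4}=h_a(\tau_4)$, which depends only on the variable $a$. Likewise $h_\kappa$ is the identity on $\Sigma_5$, and $h_a$ is the identity on $\Sigma_{15}\supset h_b(\tau_5)$. So $c_{t_5}=h_b(\tau_5)$, which depends only on the variable $b$. The pieces therefore fit together, and Lemma~\ref{lem-realise} applies.
\end{proof}
\end{prop}

\begin{prop}\label{prop-network-backward}
If $\gen(d\,\al(\mathcal N))\le10$ for some integer $d\neq0$, then $\mathcal N$ has a solution.
\begin{proof}
The cap bound is ten, so Lemma~\ref{lem-realise} gives a realisation of degree $d$. Write $\Lambda=H_1(\Sigma)\subset H_\Q$, and let $K_v$ be generated by the classes of the components of $c_v$.

We first verify \eqref{eq-scale}. Let $v$ be a vertex of a frame. Each component of $c_v$ is orthogonal to the classes of the guards of $v$, so its class lies in $\Q x_v$. The group $K_v$ is non-zero and primitive in $\Lambda$, so $K_v=\Lambda\cap\Q x_v$. Define positive rationals $\theta_i$ and $\nu_i$ by
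\[
\Lambda\cap\Q f_i=\langle\theta_if_i\rangle,\qquad\Lambda\cap\Q(f_1+f_i)=\langle\nu_i(f_1+f_i)\rangle.
\]
Lemma~\ref{lem-primitive}, applied to the frame $\{f_1,\dots,f_{10}\}$, gives $\Lambda\cap L_\Q=\langle\theta_1f_1,\dots,\theta_{10}f_{10}\rangle$. Applied to pairs of vertices in the frame $\{f_1,f_i,f_1+f_i\}$, it gives
\[
\langle\theta_1f_1,\ \nu_i(f_1+f_i)\rangle=\langle\theta_1f_1,\ \theta_if_i\rangle=\langle\nu_i(f_1+f_i),\ \theta_if_i\rangle,
\]
since all three groups equal $\Lambda\cap(\Q f_1+\Q f_i)$. Comparing $f_i$-coordinates in the first equality gives $\nu_i=\theta_i$. Comparing $f_1$-coordinates in the second gives $\nu_i=\theta_1$. Hence $\Lambda\cap L_\Q=\theta_1L$. The other ten frames give the corresponding statement for $L^*$.

Proposition~\ref{prop-necessary} now gives a lattice family for each $\G(T_\kappa)$, in which $L_{t_j}=\theta_1^{-1}K_{t_j}$. Proposition~\ref{prop-backward} gives a solution of $T_\kappa$. By Lemma~\ref{lem-link}, the integers $a_1,a_2,b$ read off from its columns $p_4$ and $p_5$ satisfy the link $\kappa$. The uniqueness in Proposition~\ref{prop-backward} shows that $p_4$ is determined by the multicurve $c_{t_4}$, and $p_5$ by the multicurve $c_{t_5}$. So links that share a variable assign it the same value, and we have a solution of $\mathcal N$.
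\end{proof}
\end{prop}

These two propositions yield our third result.

\begin{thmC}
Let $s\ge1$ and let $S\subseteq\Z^s$ be recursively enumerable. There are a graph $\G$ and an injective affine map $\Z^s\to H_2(A_\G)$, $m\mapsto\al_m$, such that every $\al_m$ has cap bound $10$, and:
\begin{enumerate}
\item if $m\in S$, then $\gen(\al_m)=10$;
\item if $m\notin S$, then $\gen(d\al_m)>10$ for every integer $d\neq0$.
\end{enumerate}
\begin{proof}
Take the networks of Lemma~\ref{lem-network}, and put $\G=\G(\mathcal N_m)$ and $\al_m=\al(\mathcal N_m)$. The graph does not depend on $m$. The marking depends on $m$ only at $s$ vertices, which are marked by $z_4+m_iz_1+z_5$. These vectors lie in $L$ and so are mutually orthogonal, whence $m\mapsto\al_m$ is affine. The coefficient of $m_i$ is non-zero, since the marking generates $H$, and different coefficients are supported on disjoint sets of edges. So the map is injective. Now apply Propositions~\ref{prop-network-forward} and~\ref{prop-network-backward}.
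\end{proof}
\end{thmC}

\begin{remark}\label{rem-lift}
Fix the identification $H_1(\Sigma)=H$ used in Proposition~\ref{prop-network-forward}. Let $\psi_m\colon\pi_1(\Sigma)\to\Z^V=H_1(A_\G)$ have as its $v$th coordinate the class Poincar\'e dual to $x_v$. A lift of $\psi_m$ to $A_\G$ gives a representative of $\al_m$ of genus ten. For $m\in S$, the realisation we constructed gives such a lift. So in one fixed RAAG it is undecidable whether the single equation $[a_1,b_1]\cdots[a_{10},b_{10}]=1$ has a solution with prescribed images in the abelianisation.
\end{remark}

\section{Embedded surfaces in \texorpdfstring{$4$}{4}-manifolds}\label{sec-four}
We finish by transferring the results to embedded surfaces. The following is a standard application of Norman's trick \cite{Norman}. We include the proof in order to keep track of the homology class.

\begin{prop}\label{prop-four}
Let $Y$ be a closed oriented smooth $4$-manifold with fundamental group $A_\G$, and let $X=Y\#(S^2\times S^2)$. There is an affine map $\xi\colon H_2(A_\G)\to H_2(X)$ such that the genus function of $X$ takes the value $\gen(\al)$ at $\xi(\al)$, for every $\al$.
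\begin{proof}
Let $\pi\colon Y\to\Sal_\G$ be a classifying map. By Hopf's theorem, $\pi_*\colon H_2(Y)\to H_2(A_\G)$ is onto, and its kernel consists of spherical classes. Since $H_2(A_\G)$ is free abelian, $\pi_*$ has a linear section $\sigma$. Let $A=S^2\times\{\ast\}$ and $B=\{\ast\}\times S^2$, oriented so that $A\cdot B=1$, and put $\xi(\al)=\sigma(\al)+[A]$. The composite $X\to Y\to\Sal_\G$ sends $\xi(\al)$ to $\al$. So every surface representing $\xi(\al)$ has genus at least $\gen(\al)$.

Conversely, take a connected representative of $\al$ of minimal genus. Since $\pi$ is $2$-connected, it lifts to $Y$ up to homotopy. After connected sum with a singular sphere, the lift represents $\sigma(\al)$. Perturb it to a smooth immersion with transverse double points. By introducing local double points of the appropriate sign, arrange that the signs of the double points sum to zero. Tubing to $A$ gives an immersed surface $F\subset X$ of genus $\gen(\al)$ in the class $\xi(\al)$, which meets $B$ transversely in one point.

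For each double point $p$, take a separate parallel copy $B_p$ of $B$, again meeting $F$ once. Choose an arc in $F$ that leaves $p$ along one sheet and ends at $F\cap B_p$. As the surface is connected, these arcs can be chosen disjoint and away from the other double points. Tube the other sheet at $p$ to $B_p$ along the normal circle bundle of $F$ over the arc. This removes the double point and creates no new ones. It does not change the genus, because $B_p$ is a sphere. It changes the class by $-\varepsilon_p[B]$, where $\varepsilon_p$ is the sign of $p$. These changes sum to zero, so the result is an embedded connected surface of genus $\gen(\al)$ in the class $\xi(\al)$.
\end{proof}
\end{prop}

Every finitely presented group is the fundamental group of a closed oriented smooth $4$-manifold, so the hypothesis of our last result can be met.

\begin{corD}
Let $Y$ be any closed oriented smooth $4$-manifold with fundamental group $A_{\G_0}$. Then the genus function of $Y\#(S^2\times S^2)$ is not computable.
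\begin{proof}
An affine map between finitely generated abelian groups is computable. By Proposition~\ref{prop-four}, an algorithm for the genus function would therefore compute $\gen$ on $H_2(A_{\G_0})$, contradicting Corollary~B.
\end{proof}
\end{corD}

\end{document}
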